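\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\open}[1]{#1^{o}}
\newcommand{\close}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[A short proof for random walks in a cone]{A short proof of the central limit theorem for two-dimensional random walks in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Garbit states that a centered planar random walk with bounded increments, conditioned to stay in a convex cone, converges to the Brownian meander exactly when the tail of its exit time is dominatedly varying. We give a short proof based on Donsker's theorem and one dyadic sum. It needs no tightness argument, no boundary estimate, no discrete harmonic function and no strong approximation. A separate elementary argument shows that the tail condition always holds.
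\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
The purpose of this note is to give a short and direct proof of Garbit's criterion~\cite{Gar11} for the convergence of a planar random walk conditioned to stay in a cone.

Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ random vectors of $\RR^2$ with mean zero and covariance matrix $\sigma^2I_2$, $\sigma>0$. Put $S_0=0$ and $S_n=\xi_1+\cdots+\xi_n$. We write $\cS_n=(\cS_n(t))_{t\geq0}$ for the process that equals $S_k/(\sigma\sqrt n)$ at time $k/n$ and is affine between these times. The integer part of $a$ is $[a]$.

Let $C\subset\RR^2$ be a cone, so that $\lambda C=C$ for all $\lambda>0$. Throughout, $C$ is \emph{adapted} in the sense of~\cite{Gar11}: it is convex, it has non-empty interior $\open C$, and $\PP(\xi_1\in C\setminus\{0\})>0$. As in~\cite{Gar11}, its angle $\beta$ belongs to $(0,\pi]$.\footnote{This only leaves out $C=\RR^2$, for which there is no conditioning.} The cone may or may not contain its vertex and each of its two sides. Set
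$$T_C=\inf\{n\geq1:S_n\notin C\},\qquad u_n=\PP(T_C>n).$$
Since $C+C\subset C$, we have $u_n\geq\PP(\xi_1\in C)^n>0$. The object of study is the law
$$Q_n=\PP(\cS_n\in\cdot\mid T_C>n)$$
on the space $\cC_1$ of continuous paths $w:[0,1]\to\RR^2$, with the uniform norm $\Vert w\Vert$. Weak convergence is written $\Rightarrow$, and $Q(F)$ stands for $\int F\,dQ$.

For a one-dimensional walk conditioned to stay positive, convergence to the Brownian meander goes back to Iglehart~\cite{Igl74} and Bolthausen~\cite{Bol76}. In the plane, the candidate limit was constructed by Shimura. For $x\in\open C$, let $M^x$ be the law of a standard Brownian motion issued from $x$, given that it remains in $C$ during $[0,1]$.

\begin{theo}[\cite{Shi85}, Theorem 2]\label{meander}
There is a probability measure $M$ on $\cC_1$ such that $M^x\Rightarrow M$ when $x\to0$ in $\open C$.
\end{theo}

This statement is the definition of the \emph{Brownian meander} $M$ of the cone, both in~\cite{Gar11} and here.

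The sequence $(u_n)$ is \emph{dominatedly varying} if $\limsup_n u_{[nt]}/u_n<\infty$ for every $t\in(0,1]$. It is \emph{regularly varying with index $\alpha$} if $u_{[nt]}/u_n\to t^{-\alpha}$ for every $t>0$. We shall prove the following theorem.

\begin{theo}[Garbit~\cite{Gar11}]\label{main}
Suppose that $\xi_1$ is bounded. Then $Q_n\Rightarrow M$ if and only if $(u_n)$ is dominatedly varying. When this holds, $(u_n)$ is regularly varying with index $\pi/(2\beta)$.
\end{theo}

The substance of the theorem is the sufficiency of dominated variation. In~\cite{Gar11} this is obtained in three stages. The first is the tightness of $(Q_n)$, which is imported from Shimura~\cite[Lemma~3]{Shi91} and rests on a limit theorem for conditioned walks started near a side of the cone. The second shows that the marginals of a limit point do not charge $\partial C$. The third identifies the finite-dimensional distributions of such a limit point.

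Another route was opened by Denisov and Wachtel~\cite{DW15}, who constructed a positive harmonic function for the killed walk and used a strong coupling with Brownian motion. Building on their estimates, Duraj and Wachtel~\cite{DuW20} proved convergence to the meander. This theory gives much more than Theorem~\ref{main}, including exact asymptotics in every dimension, but it is considerably longer. Its later versions~\cite{DW19,DW21,DZ23} are also built on the harmonic function.

The proof below has two steps. First, dominated variation alone forces the conditioned path to remain near the origin during a short initial time interval (Lemma~\ref{start}). We may therefore replace this part of the path by a constant. Second, to prove $Q_n\Rightarrow M$ it is enough to show that $M(F)<0$ implies $\limsup_nQ_n(F)\leq0$. The sign of a conditional expectation does not depend on its normalization. So, after the initial interval, we can work with the killed walk in place of the conditioned one. For the killed walk, Donsker's theorem holds locally uniformly in the starting point, \emph{including on the boundary}, and no study of the boundary is needed.

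Several ingredients are borrowed. Applying the Markov property at a small macroscopic time, and then Theorem~\ref{meander}, is Shimura's idea~\cite{Shi91}. Using dominated variation to compare the conditioned walk with a free one is Garbit's~\cite{Gar11}. Duraj and Wachtel~\cite{DuW20} also freeze the beginning of the path, in their case up to a stopping time. The proof of necessity (Proposition~\ref{necessity}) follows~\cite{Gar11}, except for the evaluation of the limit. The contribution of this note is the dyadic estimate of Lemma~\ref{start} and its combination with the sign argument, which together replace the three stages above.

\subsection{Examples}
In~\cite{Gar11}, the tail condition is checked for certain lattice or absolutely continuous walks by means of the estimates of Varopoulos~\cite{Var99}, and the question is raised whether a limit other than $M$ can occur in the plane. In fact every walk and every adapted cone provide an example.

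\begin{prop}\label{always}
The sequence $(u_n)$ is always dominatedly varying, whether or not $\xi_1$ is bounded. Consequently, $Q_n\Rightarrow M$ whenever $\xi_1$ is bounded.
\end{prop}

For walks with enough moments, started at a suitable point of an open cone, the corresponding statements are contained in~\cite{DW15,DuW20}. We include Proposition~\ref{always} because it too follows quickly from Donsker's theorem. It plays no part in the proof of Theorem~\ref{main}.

Section~\ref{preparatory} contains two preliminary lemmas and the necessity part of Theorem~\ref{main}. Sufficiency and Proposition~\ref{always} are proved in Section~\ref{proofs}.

\section{Preparatory material}\label{preparatory}

Dividing the increments by $\sigma$, we assume from now on that $\sigma=1$. Let $e_1,e_2$ be the inward unit normals to the sides of $C$, with $e_1=e_2$ if $\beta=\pi$. Thus $\close C$ is defined by the inequalities $\langle x,e_i\rangle\geq0$, and $\open C$ by the strict ones. Put
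$$A=\{w\in\cC_1: w(t)\in C\text{ for all }t\in[0,1]\}.$$
This set is Borel, since $\RR^2\setminus C$ is a countable union of closed sets.

\subsection{Brownian motion and the meander}

Let $B$ be a standard planar Brownian motion issued from $0$. For every $x\in\RR^2$ and $a>0$,
\begin{equation}\label{dichotomy}
\text{a.s., $(x+B(t))_{t\leq a}$ either stays in $\open C$ or leaves $\close C$.}
\end{equation}
Indeed, otherwise $\min_{t\leq a}\langle x+B(t),e_i\rangle=0$ for some $i$, and by the reflection principle the law of this minimum has no atom.

For $0\leq s<1$, define the delayed motion $B^s(t)=B((t-s)^+)$, $t\in[0,1]$.

\begin{lemm}\label{sign}
Let $F:\cC_1\to\RR$ be bounded and continuous, with $M(F)<0$. There is $\delta\in(0,1)$ such that
$$\EE\big(F(x+B^s);\,x+B^s\in A\big)\leq0\qquad\text{whenever }|x|\leq\delta\text{ and }0\leq s\leq\delta.$$
\end{lemm}

\begin{proof}
If $x\notin\open C$, the expectation vanishes by~\eqref{dichotomy}. If $x\in\open C$, Brownian scaling gives
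$$\EE\big(F(x+B^s)\mid x+B^s\in A\big)=M^{x/\sqrt{1-s}}(F\circ\Phi_s),$$
where $\Phi_sw(t)=\sqrt{1-s}\;w\big((t-s)^+/(1-s)\big)$. The map $(s,w)\mapsto\Phi_sw$ is continuous and $\Phi_0w=w$. By Theorem~\ref{meander}, the right-hand side therefore tends to $M(F)<0$ as $(x,s)\to(0,0)$.
\end{proof}

To compute the index, and only for that, we use the classical tail of the Brownian exit time (see~\cite{DeB87,BS97}). If $v\in\open C$ and $\tau$ is the exit time of $v+B$ from $C$, there is $\kappa(v)\in(0,\infty)$ such that
\begin{equation}\label{bmtail}
\PP(\tau>r)\sim\kappa(v)\,r^{-\pi/(2\beta)},\qquad r\to\infty.
\end{equation}

\subsection{The killed random walk}

Here is the form of Donsker's theorem that we need. The starting point ranges over the whole plane.

\begin{lemm}\label{donsker}
Let $\ell_n:[0,1]\to[0,\infty)$ be continuous functions that converge uniformly to a function $\ell$ with range $[0,a]$, $a>0$. Put $Y_n=\cS_n\circ\ell_n$ and $Y=B\circ\ell$. For every bounded continuous $G:\cC_1\to\RR$,
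$$\EE\big(G(x+Y_n);\,x+Y_n\in A\big)\longrightarrow\EE\big(G(x+Y);\,x+Y\in A\big)$$
uniformly for $x$ in compact subsets of $\RR^2$, and the limit is continuous in $x$.
\end{lemm}

\begin{proof}
Let $x_n\to x$. Donsker's theorem gives $x_n+Y_n\Rightarrow x+Y$. By~\eqref{dichotomy}, the bounded function $G\mathbf 1_A$ is almost surely continuous at $x+Y$. By the mapping theorem~\cite[Section~2]{Bil99}, the left-hand side evaluated at $x_n$ tends to the right-hand side evaluated at $x$. Since this holds for every convergent sequence $(x_n)$, both assertions follow.
\end{proof}

The necessity part of Theorem~\ref{main} is a first application.

\begin{prop}\label{necessity}
If $Q_n\Rightarrow M$, then $u_{[nt]}/u_n\to t^{-\alpha}$ for every $t>0$, where $\alpha=\pi/(2\beta)$.
\end{prop}

\begin{proof}
Let $t>1$. Apply Lemma~\ref{donsker} with $G=1$, $\ell_n(r)=r([nt]-n)/n$ and $\ell(r)=r(t-1)$. The functions $\phi_n(x)=\PP(x+Y_n\in A)$ converge locally uniformly to the continuous function $\phi(x)=\PP(x+Y\in A)$. The Markov property at time $n$ and the hypothesis then give
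$$\frac{u_{[nt]}}{u_n}=Q_n\big(\phi_n(w(1))\big)\longrightarrow M\big(\phi(w(1))\big).$$
By Theorem~\ref{meander}, the Markov and scaling properties of $B$, and~\eqref{bmtail},
$$M\big(\phi(w(1))\big)=\lim_{r\to\infty}M^{v/\sqrt r}\big(\phi(w(1))\big)=\lim_{r\to\infty}\frac{\PP(\tau>rt)}{\PP(\tau>r)}=t^{-\alpha}.$$
Now let $t<1$ and $m=[nt]$. If $1<a<1/t<b$, then $[ma]\leq n\leq[mb]$ for large $n$. By monotonicity, all limit points of $u_n/u_m$ lie in $[b^{-\alpha},a^{-\alpha}]$. It remains to let $a,b\to1/t$.
\end{proof}

\section{Proofs of results}\label{proofs}

\subsection{Tails of the exit time and the beginning of the path}

If the positive sequence $(u_n)$ is dominatedly varying, there is $K\geq1$ such that $u_{[n/2]}\leq Ku_n$ for all $n\geq0$. By iteration,
\begin{equation}\label{doubling}
u_{[n2^{-i}]}\leq K^iu_n,\qquad n,i\geq0.
\end{equation}
If $\xi_1$ is bounded, the inequalities of Doob and Marcinkiewicz--Zygmund, applied to each coordinate, give for every $q\geq2$ a constant $b_q$ such that
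\begin{equation}\label{moment}
\EE\Big(\max_{k\leq n}|S_k|^q\Big)\leq(b_q\sqrt n)^q,\qquad n\geq0.
\end{equation}
Thus, each time the time scale is halved, the conditioning costs a factor $K$ while the $q$-th moment gains a factor $2^{q/2}$. For large $q$ the gain prevails.

\begin{lemm}\label{start}
Assume~\eqref{doubling} and~\eqref{moment}. There are $c<\infty$ and $\rho\in(0,1)$ such that
$$\EE\Big(\max_{k\leq n2^{-j}}|S_k|\;\Big|\;T_C>n\Big)\leq c\rho^j\sqrt n,\qquad n\geq1,\ j\geq0.$$
\end{lemm}

\begin{proof}
Choose $q\geq2$ so large that $\rho=K^{1/q}/\sqrt2<1$. Put $n_i=[n2^{-i}]$ and
$$D_i=\max_{n_i\leq k\leq n_{i-1}}|S_k-S_{n_i}|,\qquad i\geq1.$$
The event $\{T_C>n_i\}$ contains $\{T_C>n\}$ and is independent of $D_i$. Hence
$$\EE(D_i^q\mid T_C>n)\leq\frac{u_{n_i}}{u_n}\,\EE(D_i^q)\leq K^i\big(b_q\sqrt{n2^{1-i}}\big)^q=\big(b_q\rho^i\sqrt{2n}\big)^q.$$
By Jensen's inequality, $\EE(D_i\mid T_C>n)\leq b_q\rho^i\sqrt{2n}$. The lemma follows, because $\max_{k\leq n_j}|S_k|\leq\sum_{i>j}D_i$.
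\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{necessity} gives the necessity of dominated variation and the value of the index. Assume conversely that $(u_n)$ is dominatedly varying. We shall show that, for every bounded Lipschitz function $F:\cC_1\to\RR$,
\begin{equation}\label{goal}
M(F)<0\quad\Longrightarrow\quad\limsup_{n\to\infty}Q_n(F)\leq0.
\end{equation}
This is enough. Indeed, taking $F=\pm(H-M(H))-\epsilon$ with $\epsilon>0$ arbitrary, we get $Q_n(H)\to M(H)$ for every bounded Lipschitz $H$, that is, $Q_n\Rightarrow M$.

So let $M(F)<0$, take $\delta$ from Lemma~\ref{sign}, and set
$$G(w)=F(w)-\min\big(1,|w(0)|/\delta\big)\,\sup|F|.$$
The function $G$ is bounded and Lipschitz, say with constant $\Lambda$. Moreover,
$$G\leq F,\qquad G(w)=F(w)\ \text{ if }w(0)=0,\qquad G(w)\leq0\ \text{ if }|w(0)|\geq\delta.$$

Fix $j$ such that $s=2^{-j}\leq\delta$. For $n\geq2^j$, put $m=[ns]$ and freeze the path before time $m/n$:
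$$Z_n(t)=\cS_n\big(\max(t,m/n)\big),\qquad t\in[0,1].$$
We have $F(\cS_n)=G(\cS_n)$ and $\Vert\cS_n-Z_n\Vert\leq2\max_{k\leq m}|S_k|/\sqrt n$. Lemma~\ref{start} therefore gives
\begin{equation}\label{freeze}
Q_n(F)\leq\EE\big(G(Z_n)\mid T_C>n\big)+2\Lambda c\rho^j.
\end{equation}

By convexity, $\{T_C>n\}=\{T_C>m\}\cap\{Z_n\in A\}$. The process $Z_n-S_m/\sqrt n$ is independent of $(S_1,\ldots,S_m)$ and has the law of $Y_n(t)=\cS_n((t-m/n)^+)$. Writing
$$g_n(x)=\EE\big(G(x+Y_n);\,x+Y_n\in A\big)$$
and using~\eqref{doubling}, we obtain
\begin{equation}\label{markov}
\EE\big(G(Z_n)\mid T_C>n\big)=\frac{\EE\big(g_n(S_m/\sqrt n);\,T_C>m\big)}{u_n}\leq K^j\sup_{x\in\RR^2}g_n(x)^+.
\end{equation}
For $|x|\geq\delta$ we have $g_n(x)\leq0$, by the choice of $G$. On the disc $|x|\leq\delta$, Lemma~\ref{donsker} shows that $g_n(x)$ converges uniformly to $\EE(G(x+B^s);\,x+B^s\in A)$. This limit is non-positive by Lemma~\ref{sign}, since $G\leq F$. Hence the right-hand side of~\eqref{markov} tends to $0$ as $n\to\infty$, and~\eqref{freeze} yields
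$$\limsup_{n\to\infty}Q_n(F)\leq2\Lambda c\rho^j.$$
The constants $\Lambda$, $c$ and $\rho$ do not depend on $j$. Letting $j\to\infty$ proves~\eqref{goal}.
\end{proof}

\begin{rema}
Boundedness of the increments was used only through~\eqref{moment}. That inequality, and hence the whole proof, remains valid when $\xi_1$ has finite moments of all orders.
\end{rema}

\subsection{The tail condition always holds}

We compare $u_n$ with the probability of reaching a depth of order $\sqrt n$ inside the cone. The recursion over scales is of the kind used in Lawler's separation lemmas (see for instance~\cite{Law18}). The entrance time into the deep part of the cone is also a basic tool in~\cite{DW15}.

\begin{proof}[Proof of Proposition~\ref{always}]
Fix a unit vector $v\in\open C$ and put $C_r=rv+\open C$ for $r\in\RR$. These sets decrease with $r$. They satisfy $C_r+C_{r'}\subset C_{r+r'}$ and $\bigcup_{r>0}C_r=\open C$. For $r>0$, let
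$$\nu_r=\inf\{k\geq1:S_k\in C_r\},\qquad p(r)=\PP(\nu_r<T_C).$$

\emph{Positivity.} We first check that $\PP(T_C>k,\,S_k\in\open C)>0$ for some $k$. This is clear if $\PP(\xi_1\in\open C)>0$. Otherwise, since $C$ is adapted, $\xi_1$ lies with positive probability on a side $\{af:a>0\}\subset C$, say with $\langle f,e_1\rangle=0$. The half-plane $\{x:\langle x,e_1\rangle>0\}$ is the increasing union of the sets $\open C-af$, $a>0$. It contains $\xi_1$ with positive probability, because $\langle\xi_1,e_1\rangle$ has mean $0$ and variance $1$. So $\PP(af+\xi_1\in\open C)>0$ for some $a$. With positive probability, the walk thus moves along the side beyond $af$ and then steps into $\open C$.

It follows that $\PP(T_C>k,\,S_k\in C_\epsilon)>0$ for some $\epsilon>0$. Repeating this block of $k$ steps shows that $p(r)>0$ for every $r>0$.

\emph{Lower bounds.} For integers $L,r\geq1$, consider the event
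$$E_{L,r}=\{S_k\in C_{-r}\text{ for all }k\leq Lr^2,\ \ S_{Lr^2}\in C_r\}.$$
By Donsker's theorem, $\liminf_{r}\PP(E_{L,r})$ is at least the probability that $B$ stays in $C_{-1}$ during $[0,L]$ and ends in $C_1$. This probability is positive, since these conditions define an open set of paths containing $t\mapsto2tv/L$. So there is $c_L>0$ with $\PP(E_{L,r})\geq c_L$ for all large $r$. If $\nu_r<T_C$ and the increments after $\nu_r$ realize $E_{L,r}$, the walk stays in $\open C$ for $Lr^2$ further steps and ends in $C_{2r}$. By the strong Markov property, for each $L$ and all large $r$,
\begin{equation}\label{lower}
p(2r)\geq c_1p(r)\qquad\text{and}\qquad u_{Lr^2}\geq c_Lp(r).
\end{equation}

\emph{Upper bound.} On $\{T_C>4Lr^2\}$, either $\nu_{2r}<T_C$, or $S_{4Lr^2}\in C\setminus C_{2r}$. In the second case, $0\leq\langle S_{4Lr^2},e_i\rangle\leq2r$ for some $i$. The Markov property at time $Lr^2$ gives
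$$u_{4Lr^2}\leq p(2r)+u_{Lr^2}\sum_{i=1}^2\sup_{a\in\RR}\PP\big(a\leq\langle S_{3Lr^2},e_i\rangle\leq a+2r\big).$$
Distribution functions converge uniformly in the central limit theorem, so the upper limit of this sum as $r\to\infty$ is at most $4/\sqrt{6\pi L}$. Fix $L$ such that this number is less than $c_1/2$. By~\eqref{lower}, the finite ratios $y_j=u_{L4^j}/p(2^j)$ satisfy
$$y_{j+1}\leq1+y_j/2$$
for all large $j$. They are therefore bounded, say by $R$. Using~\eqref{lower} again, we find that, for all large $j$,
$$u_{L4^{j+1}}\geq c_L\,p(2^{j+1})\geq c_Lc_1\,p(2^j)\geq\frac{c_Lc_1}{R}\,u_{L4^j}.$$
Since $(u_n)$ is non-increasing, it is dominatedly varying. The last assertion of the proposition now follows from Theorem~\ref{main}.
\end{proof}

\end{document}
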